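# Rectilinear Minimum Spanning Trees in Three Dimensions: The Degree Bound Is 13

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the degree of minimum spanning trees in three-dimensional space under the rectilinear ($L_1$) metric. Let $\Delta$ be the smallest integer such that every finite point set in this space has a minimum spanning tree of maximum degree at most $\Delta$. Equivalently, $\Delta$ is the strict Hadwiger number of the octahedron: the largest number of pairwise disjoint translates of an octahedron that can all touch it. Robins and Salowe (Discrete Comput. Geom., 1995) showed that $\Delta$ is either 13 or 14, and the exact value has remained open.

We prove that $\Delta=13$. The same argument determines, for every $\delta>1$, how many points with pairwise distances at least $\delta$ fit in the unit octahedron, completing work of Chun (Electron. J. Combin., 2020). As an application, we determine several worst-case ratios for bottleneck bounded-degree spanning trees in this space. The ratio is exactly $6/5$ for degree 11, and exactly $4/3$ for degrees 8 and 9.

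## 1 Introduction

A minimum spanning tree (MST) of points in a finite-dimensional normed space has bounded degree, because two edges that leave a vertex in similar directions can be shortcut. The bound matters in network and circuit design, where a node supports only a few connections. It also gives the point at which a degree constraint stops costing anything.

A point set may have many MSTs, and we are free to choose one of low degree. For a normed space $X$, let $\Delta(X)$ be the smallest integer such that every finite subset of $X$ has an MST of maximum degree at most $\Delta(X)$. This paper addresses the space $\ell_1^3$, that is, $\mathbb R^3$ with the norm
$$\|x\|=|x_1|+|x_2|+|x_3|.$$
Its unit ball is a regular octahedron. Unless stated otherwise, all distances are measured in this norm.

A *degree-$K$* spanning tree is a spanning tree of maximum degree at most $K$. The *bottleneck* of a tree is the length of its longest edge, and every MST minimizes it [3]. Let $\beta_K$ be the supremum, over finite subsets of $\ell_1^3$, of the smallest bottleneck of a degree-$K$ spanning tree divided by the bottleneck of the MST.

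### 1.1 Related work on MST degrees

The *strict Hadwiger number* of the unit ball of $X$ is the largest number of unit vectors with pairwise distances greater than 1. Robins and Salowe [10] related this number to MST degrees, and Martini and Swanepoel [7] gave a complete proof that it equals $\Delta(X)$.

The planar case is fully understood. The value is 5 for the Euclidean plane [8], 4 when the unit ball is a parallelogram [10], and 5 for every other norm [5]. In three dimensions it is 12 for the Euclidean norm and 8 for the maximum norm; see [11].

For the rectilinear norm, Robins and Salowe [10] proved that
$$13\leqslant\Delta(\ell_1^3)\leqslant14.$$
The same gap is recorded by Martini and Swanepoel [7], in the survey of Swanepoel [11], and by Andersen and Ras [1].

Chun [4] studied a quantitative version. Let $N(\delta)$ be the largest number of points in the closed unit octahedron with pairwise distances at least $\delta$. Chun determined $N(\delta)$ for $\delta>8/7$, showed that $N(\delta)\leqslant14$ for $1<\delta\leqslant8/7$, and constructed 13 points for $\delta\leqslant12/11$.

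### 1.2 Related work on bottleneck ratios

Replacing the star between a vertex and its children by a path, as in Ravi et al. [9] and Khuller et al. [6], gives a degree-3 tree. It at most doubles the bottleneck in any metric space, so $\beta_K\leqslant2$ for $K\geqslant3$. We are not aware of a better bound in $\ell_1^3$ for any $K\leqslant13$. Andersen and Ras [1] showed that minimizing the bottleneck of a degree-$K$ tree in $\ell_1^3$ is NP-hard for $2\leqslant K\leqslant5$.

In the Euclidean plane, Biniaz [2] obtained ratios $\sqrt3$ and $\sqrt2$ for degrees 3 and 4. His algorithms recurse on a subtree together with its parent edge, and shortcut disjoint pairs of edges at each vertex. We use his recursion in Section 4.

### 1.3 Our contributions

Our main result closes the gap of Robins and Salowe.

**Theorem 1.** *We have $\Delta(\ell_1^3)=13$, and the strict Hadwiger number of the octahedron is 13. For $n$ points in $\ell_1^3$, a degree-13 MST can be computed in $O(n^2)$ time.*

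The known bound of 14 allows one direction near each of the six vertices of the octahedron and one in the middle of each of its eight faces. We show that the eight faces cannot all be used. Each occupied face points to an adjacent face, and following these pointers strictly decreases the smallest absolute coordinate. The pointers must therefore lead to an empty face. Measuring the decrease gives the following sharper statement.

**Theorem 2.** *For $1<\delta\leqslant2$,*
$$
N(\delta)=\begin{cases}
13 & \text{if } 1<\delta\leqslant 12/11,\\
12 & \text{if } 12/11<\delta\leqslant 6/5,\\
10 & \text{if } 6/5<\delta\leqslant 4/3,\\
6 & \text{if } 4/3<\delta\leqslant 2.
\end{cases}
$$

The new part of Theorem 2 is the upper bound for $1<\delta\leqslant8/7$. The rest is in [4], and we include short proofs for completeness.

Finally, we bound the bottleneck ratios.

**Theorem 3.** *The ratios $\beta_K$ of $\ell_1^3$ have the following values, or lie in the following intervals.*

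| $K$ | $3,4,5$ | $6,7$ | $8,9$ | $10$ | $11$ | $12$ | $\geqslant13$ |
|---|---|---|---|---|---|---|---|
| $\beta_K$ | $2$ | $[4/3,\,2]$ | $4/3$ | $[6/5,\,4/3]$ | $6/5$ | $[12/11,\,6/5]$ | $1$ |

Section 2 contains the geometric argument and proves the upper bounds of Theorem 2. The algorithms for Theorems 1 and 3 are given in Sections 3 and 4. Section 5 proves all the lower bounds, and Section 6 proves a matching lemma used for degree 11.

## 2 Preliminaries for the proofs: some properties of the octahedron

For a nonzero vector $a$, write $\hat a=a/\|a\|$. The following standard inequality lets us pass between edges and their directions.

**Lemma 1.** *If $0<\|a\|\leqslant\|b\|$, then*
$$\|a-b\|\leqslant\|b\|+\|a\|\bigl(\|\hat a-\hat b\|-1\bigr).$$
*Consequently:*

1. *If $\|a-b\|>\|b\|$, then $\|\hat a-\hat b\|>1$.*
2. *We have $\|a-b\|\leqslant\|b\|\cdot\max\{1,\|\hat a-\hat b\|\}$.*

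*Proof.* The point $\|a\|\hat b$ is at distance $\|a\|\cdot\|\hat a-\hat b\|$ from $a$ and at distance $\|b\|-\|a\|$ from $b$. The triangle inequality gives the displayed bound, and both consequences follow from it. ∎

The *overlap* of two unit vectors $x$ and $y$ is
$$\omega(x,y)=\sum_{i:\;x_iy_i>0}\min\{|x_i|,|y_i|\}.$$
Adding up the three coordinates gives
$$\|x-y\|=2-2\,\omega(x,y).\tag{1}$$

For the rest of this section, fix $t\in[0,1/2)$ and a set $U$ of unit vectors whose pairwise overlaps are at most $t$. By (1), this says that their pairwise distances are at least $2-2t$. Every finite set of unit vectors with pairwise distances greater than 1 satisfies this condition for some such $t$.

A point $x\in U$ is *heavy* if $|x_i|>t$ for some $i$, and *light* otherwise. For a light point $x$, let $\mu(x)$ and $m(x)$ be the smallest and the middle value among $|x_1|,|x_2|,|x_3|$. These three values are at most $t$ and add up to 1. Therefore
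$$\mu(x)\geqslant1-2t>0,\qquad \mu(x)+m(x)\geqslant1-t>t,\qquad m(x)\geqslant\frac{1-t}{2}.\tag{2}$$
In particular, every light point lies in an open octant.

We call an octant *occupied* if it contains a light point of $U$. Two octants are *adjacent* if their sign vectors differ in exactly one position. Under this relation the eight octants form the graph of a cube.

The next lemma recovers the known bound $6+8=14$ of [10].

**Lemma 2.** *The set $U$ has at most six heavy points, and every octant contains at most one light point.*

*Proof.* If two points both have $i$th coordinate greater than $t$, or both less than $-t$, then their overlap exceeds $t$. Hence there are at most six heavy points.

Suppose that distinct light points $x$ and $y$ lie in the same octant. For each $i$ we have $\min\{|x_i|,|y_i|\}\geqslant|x_i|+|y_i|-t$. Thus $\omega(x,y)\geqslant2-3t>t$, a contradiction. ∎

For each light point $x$, fix an index $i$ with $|x_i|=\mu(x)$. We say that $x$ *points to* the octant obtained from its own by reversing the $i$th sign. If that octant is occupied, its light point is the *successor* of $x$.

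**Lemma 3.** *If $y$ is the successor of $x$, then*
$$\mu(y)\leqslant\mu(x)-(1-2t)\qquad\text{and}\qquad\mu(y)\leqslant\frac{3t-1}{2}.$$

*Proof.* Let $j$ and $k$ be the two positions in which $x$ and $y$ have the same sign. Then $|x_j|,|x_k|\geqslant m(x)$, and
$$\min\{|x_j|,|y_j|\}+\min\{|x_k|,|y_k|\}=\omega(x,y)\leqslant t.$$
By (2), any two absolute coordinates of a single light point add up to more than $t$. So one of the two minima is attained by $x$ and the other by $y$. It follows that
$$\mu(y)\leqslant t-m(x).$$
Substituting $m(x)\geqslant1-t-\mu(x)$ gives the first inequality. Substituting $m(x)\geqslant(1-t)/2$ gives the second. ∎

**Lemma 4.** *The number of light points in $U$ is*

1. *at most seven;*
2. *at most six if $t<5/11$;*
3. *at most four if $t<2/5$;*
4. *zero if $t<1/3$.*

*Proof.* For the first statement, take a light point $x$ that minimizes $\mu(x)$. Since $1-2t>0$, Lemma 3 shows that $x$ has no successor. Hence the octant to which it points is unoccupied.

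For the second statement, suppose that exactly one octant $Q$ is unoccupied. Let $x$ be the light point in the octant opposite to $Q$. That octant is three steps from $Q$ in the cube, so $x$ has a successor $y$, and $y$ has a successor $z$. By (2) and both inequalities of Lemma 3,
$$1-2t\;\leqslant\;\mu(z)\;\leqslant\;\mu(y)-(1-2t)\;\leqslant\;\frac{3t-1}{2}-(1-2t).$$
This rearranges to $t\geqslant5/11$.

For the third statement, (2) shows that light points in adjacent octants have overlap at least $2(1-2t)$. This exceeds $t$ when $t<2/5$. The octants split into four adjacent pairs, and at most one octant in each pair is occupied.

The last statement holds because a unit vector has a coordinate of absolute value at least $1/3$. ∎

Lemmas 2 and 4 immediately give the following.

**Corollary 1.** *At most 13 unit vectors of $\ell_1^3$ can have pairwise distances greater than 1.*

They also give the upper bounds in Theorem 2. Consider at least two points in the unit octahedron with pairwise distances at least $\delta>1$. None of them is the origin. By part 2 of Lemma 1, their normalizations still have pairwise distances at least $\delta$. Apply Lemmas 2 and 4 with $t=1-\delta/2$. The thresholds $t=5/11$, $2/5$, and $1/3$ correspond to $\delta=12/11$, $6/5$, and $4/3$.

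The degree-11 algorithm needs one more property, which we prove in Section 6.

**Lemma 5.** *Let $U$ be a set of unit vectors with pairwise distances greater than 1. Then $U$ contains at least $|U|-10$ disjoint pairs, each consisting of two points at distance at most $6/5$.*

## 3 Degree-13 minimum spanning tree algorithm

As in [7, 10], we remove ties by a perturbation. For the rectilinear norm the perturbation amounts to a simple rule.

Let $P=\{p_1,\dots,p_n\}$ be the input, labeled in nondecreasing order of first coordinate. Order the edges $p_ip_j$ with $i<j$ by length. Break ties in favor of smaller $j$, and then in favor of larger $i$. Let $\mathcal T$ be the tree computed by Prim's algorithm under this order. It is an MST of $P$, and it is found in $O(n^2)$ time.

To bound its degree, let $P_\varepsilon$ be obtained by adding $2^i\varepsilon$ to the first coordinate of each $p_i$, where $\varepsilon>0$. The length of $p_ip_j$ grows by exactly $(2^j-2^i)\varepsilon$. For sufficiently small $\varepsilon$, all distances in $P_\varepsilon$ are distinct and appear in the order just described. Thus $\mathcal T$ is also the MST of $P_\varepsilon$.

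Work in $P_\varepsilon$, and let $va$ and $vb$ be two edges of $\mathcal T$. The segment $ab$ is strictly longer than both, since otherwise it could replace the longer one and shorten the tree. By part 1 of Lemma 1, the directions of the edges leaving $v$ have pairwise distances greater than 1. By Corollary 1, there are at most 13 of them.

This proves the upper bound and the running time in Theorem 1.

**Remark.** Ties cannot be broken arbitrarily. Some point sets in $\ell_1^3$ have an MST with a vertex of degree 18 [10].

## 4 Degree-11 and degree-8 spanning tree algorithms

Let $\mathcal T$ be the tree of Section 3, scaled so that its bottleneck is 1.

### 4.1 Degree 11

We first observe that every vertex $v$ of $\mathcal T$ has the following property.

> (∗) Among the neighbors of $v$ there are at least $\deg(v)-10$ disjoint pairs, each at distance at most $6/5$.

To see this, apply Lemma 5 to the edge directions at $v$ in $P_\varepsilon$. By part 2 of Lemma 1, each resulting pair of neighbors is within $6/5$ times the bottleneck of the MST of $P_\varepsilon$. There are finitely many ways to choose the pairs, so one choice works for a sequence of values $\varepsilon\to0$. Taking the limit gives (∗) for $P$.

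We now apply the recursion of Biniaz [2]. Root $\mathcal T$ at a leaf. For a vertex $v$ with parent $r$, let $T_v$ be the subtree rooted at $v$, and let $T_v+r$ be $T_v$ together with the edge $vr$. We transform $T_v+r$ into a tree on the same vertices, with the inductive hypothesis that

> *$r$ has degree 1, $v$ has degree at most 10, all other degrees are at most 11, and all edges have length at most $6/5$.*

If $v$ has no children, the edge $vr$ already satisfies this. Otherwise, let $v_1,\dots,v_k$ be its children. Transform each $T_{v_i}+v$ recursively, and take the union of the resulting trees and the edge $vr$.

In this union, the vertices of each $T_{v_i}$ induce a tree. That tree is joined to $v$ by a single edge $e_i$, which need not end at $v_i$. The degree of $v$ is $k+1$, as in $\mathcal T$, and each $v_i$ has degree at most 10.

Process each pair given by (∗) as follows.

- If the pair is $\{v_i,v_j\}$, add $v_iv_j$ and remove $e_i$.
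- If the pair is $\{r,v_i\}$, add $rv_i$ and remove $rv$.

The pairs are disjoint, so each step attaches the detached part to a part that remains joined to $v$. The result is therefore a tree. Each step lowers the degree of $v$ by one, leaving it at most 10. Each child gains at most one edge, and $r$ remains a leaf. Every new edge has length at most $6/5$.

This establishes the hypothesis. Applying it to the root and its only child gives $\beta_{12}\leqslant\beta_{11}\leqslant6/5$.

### 4.2 Degree 8

Here we use the path replacement of [6, 9]. Every unit vector has a coordinate of absolute value at least $1/3$. Choosing one such coordinate, and recording its position and sign, divides the unit vectors into six classes. By (1), two vectors in the same class are at distance at most $4/3$.

Root $\mathcal T$. At each vertex $v$, group the children by the class of their direction from $v$. Replace the edges from $v$ to each nonempty group by a path that starts at $v$ and visits that group.

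The result is a spanning tree. Each vertex starts at most six paths and has at most two edges on a path created at its parent. Its degree is therefore at most 8. By part 2 of Lemma 1, every edge has length at most $4/3$. Hence $\beta_{10}\leqslant\beta_9\leqslant\beta_8\leqslant4/3$.

Placing all children in a single group gives the known bound $\beta_3\leqslant2$. Together with Section 3, this proves all the upper bounds in Theorem 3. Given $\mathcal T$, both algorithms take linear time.

## 5 Worst-case point sets

We exhibit sets of unit vectors that attain the four values in Theorem 2. Configurations with these parameters are known [4], and the existence of 13 suitable points goes back to [10].

The six vertices of the octahedron have pairwise distances 2. In each remaining construction we add unit vectors that lie in distinct open octants and have all absolute coordinates at most $t$. Such a vector has overlap at most $t$ with each vertex. Two such vectors in nonadjacent octants agree in at most one sign, so their overlap is also at most $t$. It remains to check adjacent octants.

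**Ten points at distance $4/3$.** Let $t=1/3$. Add the four vectors $\frac13(\pm1,\pm1,\pm1)$ with an even number of minus signs. No two lie in adjacent octants.

**Twelve points at distance $6/5$.** Let $t=2/5$. Add the six vectors obtained from $\pm\frac15(-1,2,2)$ by permuting coordinates. Up to symmetry, the only pair in adjacent octants is $\frac15(-1,2,2)$ and $\frac15(-2,1,-2)$. Its overlap is $2/5$.

**Thirteen points at distance $12/11$.** Let $t=5/11$. Add the following seven vectors, each divided by 11:
$$
\begin{aligned}
a&=(3,3,5),\\
b_1&=(-4,5,2), & b_2&=(5,-4,2), & b_3&=(2,5,-4),\\
c_1&=(1,-5,-5), & c_2&=(-5,1,-5), & c_3&=(-5,-5,1).
\end{aligned}
$$
The pairs in adjacent octants are $\{a,b_i\}$ and $\{b_i,c_j\}$ with $i\neq j$. Their overlaps are $(3+2)/11$ and $(4+1)/11$, respectively.

This completes the proof of Theorem 2.

Now take any of these configurations, with $N$ points and separation $\delta$, and add the origin. The unique MST is the star centered at the origin, which has degree $N$ and bottleneck 1. Every other spanning tree has an edge of length at least $\delta$. Thus $\beta_K\geqslant\delta$ whenever $K<N$, which completes the proof of Theorem 3. The case $N=13$ completes the proof of Theorem 1.

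## 6 Proof of Lemma 5

Choose $t\in[2/5,1/2)$ that bounds all overlaps in $U$, and use the terminology of Section 2. Call two unit vectors *close* if their overlap is at least $2/5$. By (1), this means that their distance is at most $6/5$. Let $U$ have $h$ heavy points and $f$ light points, so that $h\leqslant6$ and $f\leqslant7$.

Assign each heavy point to a signed coordinate direction in which its coordinate exceeds $t$. Different heavy points receive different directions. For each direction left over, add the corresponding vertex of the octahedron as a dummy point. Each of the six directions now has one point, which we call its *anchor*.

It suffices to find $f-4$ disjoint close pairs among the light points and anchors. After discarding the pairs that contain a dummy, at least
$$f-4-(6-h)=|U|-10$$
pairs remain.

Call a light point *large* if it has a coordinate of absolute value at least $2/5$, and *small* otherwise. Assign each large point to one signed direction witnessing this. The large points assigned to the same direction form a *group*. We use three facts.

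**(a)** The members of a group and its anchor are pairwise close. So a group of size $s$, with its anchor, supplies $\lceil s/2\rceil$ disjoint close pairs. If $s=2$, we may leave either member unused.

**(b)** Every absolute coordinate of a small point exceeds $1/5$. So two small points in adjacent octants are close.

**(c)** If the successor of a light point $x$ is small, then it is close to $x$. Indeed, by (2), both absolute coordinates of $x$ in the positions of equal sign exceed $1/4$.

Let $e$ be the total number of pairs supplied by (a). If $e\geqslant f-4$, we are done. If all groups have size one, there are $f-e$ small points. Splitting the octants into four adjacent pairs and using (b) then gives at least $f-e-4$ further pairs, and again we are done.

We may therefore assume that $e\leqslant f-5\leqslant2$ and that some group has at least two members. There are at most two groups.

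**Case 1: there is one group.** Its direction divides the octants into two sides of four. The group lies on one side, and all light points on the opposite side are small. The four octants of a side form a cycle. Hence, if the opposite side has $q$ light points, (b) gives at least $q-2$ disjoint close pairs there.

- Suppose that the side of the group has at most three light points. Then $q\geqslant f-3$. One pair from the group brings the total to at least $f-4$.
- Suppose that it has four. Then $q=f-4$, and it suffices to find two pairs using this side and its anchor. If the group has at least three members, (a) supplies them. If it has two, each has a successor on the same side, since its assigned coordinate is not its smallest in absolute value. By Lemma 3, they cannot be successors of each other. So one of them has a small successor. Pair these two by (c), and pair the other member with the anchor.

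**Case 2: there are two groups.** Then $e=2$ and $f=7$. The group sizes are $2,1$ or $2,2$, so there are four or three small points. We need one pair beyond those from (a).

Such a pair exists if two small points lie in adjacent octants. It also exists if a member of a group of size two has a small successor. Suppose, for a contradiction, that neither happens.

Color the octants even and odd by their numbers of minus signs. Two nonadjacent octants of different colors are opposite, and every other octant is adjacent to one of them. Hence the small points all lie in octants of one color, say even.

- Suppose that there are four small points. They occupy all even octants. Every large point then lies in an odd octant and has a small successor, a contradiction.
- Suppose that there are three. Both groups then have size two. Let $W$ be the fourth even octant. Every light point in an odd octant is large and has no small successor, so it points to $W$. The octant opposite to $W$ is odd and is not adjacent to $W$, so it must be the unique unoccupied octant. Thus $W$ and its three neighbors are occupied. The light point in $W$ has a successor, and that successor points back to $W$. This contradicts Lemma 3.

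In both cases there are $f-4$ disjoint close pairs. ∎

## 7 Conclusions

Degree 13 always suffices for a rectilinear MST in three dimensions, and degree 12 does not. It remains to determine $\beta_K$ for $K\in\{6,7,10,12\}$. For $K=12$, our degree-13 star gives the lower bound $12/11$. The recursion of Section 4 cannot match it, because it reserves one spare edge at every vertex and so must also shortcut the twelve-point configuration.

It would also be interesting to know whether the descent in Lemma 3 can be extended to determine $\Delta(\ell_1^4)$.
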